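\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Construction of Directed Hopsets\\ for Parallel Approximate Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,\epsilon)$-hopset is a set of extra edges that lets every distance in a graph be approximated, within a factor $1+\epsilon$, by a path of at most $\beta$ edges. Cao, Fineman, and Russell proved that, for constant $\epsilon$ and polynomially bounded weights, a directed hopset with $\tilde O(n)$ edges and $\beta=n^{1/2+o(1)}$ can be built with $\tilde O(m)$ work and $n^{1/2+o(1)}$ span. The same work and span then suffice for approximate single-source shortest paths.

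This paper gives a short, self-contained proof of their theorem, with the same dependence on $\epsilon$ and on the weights. The construction is a loop that samples vertices, grows balls of one random radius around them, and deletes the edges that cross the balls. It has no recursive subproblems and never copies a vertex. A single counting lemma about tournaments controls both the work and the hopbound.
\end{abstract}

\section{Introduction}

With nonnegative edge weights, shortest paths from one source take nearly linear time to compute, but the sequential algorithms settle vertices one after another. In parallel we would like to keep the number of operations, the \defn{work}, nearly linear while reducing the time needed with unlimited processors, the \defn{span}. For directed graphs with $n$ vertices and $m$ edges, it was long open whether nearly linear work allows sublinear span, even if distances may be overestimated by a factor $1+\epsilon$.

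Cao, Fineman, and Russell~\cite{CFR}, henceforth CFR, showed that it does, with span $n^{1/2+o(1)}$. Their result underlies later algorithms for exact distances~\cite{CF23,RHMGZ}, for dense graphs~\cite{ABGS}, and for graph streams~\cite{HLMT}. Its proof is long, and this paper gives a short one.

\subsubsection*{Hopsets}

Shortest paths with few edges, or \defn{hops}, can be approximated in low span by rounding the weights~\cite{KS}. It therefore suffices to add edges that preserve distances and give every pair of vertices a nearly shortest path with few hops. Such a set of edges is a \defn{hopset}~\cite{Cohen}. Joining about $\sqrt n$ random vertices by their exact distances brings the number of hops down to $\tilde O(\sqrt n)$, but computing those distances costs $\tilde O(m\sqrt n)$ work~\cite{UY,KS}. The difficulty is to obtain about the same number of hops with nearly linear work.

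\subsubsection*{Our results}

Let $W$ be the ratio of the largest weight to the smallest positive weight. We construct a $(\beta,\epsilon)$-hopset of size $\tilde O(n\log(nW)/\epsilon^2)$, where $\beta=n^{1/2+O(1/\log\log n)}$ depends only on $n$. The sequential algorithm (Section~\ref{sec:weighted}) takes $\tilde O(m\log(nW)/\epsilon^2)$ time. The parallel algorithm (Section~\ref{sec:parallel}) has work $\tilde O(m\log(nW)/\epsilon^2+n\log^2(nW)/\epsilon^4)$ and span $n^{1/2+O(1/\log\log n)}/\epsilon$, and it yields approximate single-source shortest paths within the same bounds.

These are Theorems 1, 14, 18, and 19 of CFR.\footnote{Numbering follows the December 2019 arXiv version. We compare with the numbered theorems, whose dependence on $\epsilon$ and $W$ differs slightly from the summary in that paper's introduction.} Our contribution is the simpler algorithm and proof. From outside we use only Markov's inequality, Dijkstra's algorithm, and standard parallel sorting and search trees.

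\subsection{Overview of the algorithm and analysis}

\subsubsection*{Previous algorithms}

The approach originates in Fineman's algorithm for reachability~\cite{Fineman}. A random \defn{pivot} adds shortcuts to its descendants and from its ancestors, and the algorithm recurses on the parts that these two sets define. A fixed path breaks into pieces, and a piece is finished once some pivot is a \defn{bridge}, meaning that it both reaches the piece and is reached from it. Progress comes from pivots \emph{knocking out} other vertices, that is, separating them from the piece. Jambulapati, Liu, and Sidford~\cite{JLS} raise the sampling rate geometrically from level to level and obtain $n^{1/2+o(1)}$ pieces.

CFR extend this to distances with three ideas. The search radius shrinks geometrically, the analysis divides the path into stretches no longer than the radius, and each pivot adds its shortcuts several levels early so that detours are relatively short. We keep all three, along with their top-down count of pieces and their passage from sequential to parallel by rounding and repeated halving.

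Later work builds on the CFR recursion. Haeupler, Jiang, and Saranurak~\cite{HJS} simplify parallelization by a black-box reduction to shallow graphs, which still needs the sequential construction. Ashvinkumar, Bernstein, Probst Gutenberg, and Saranurak~\cite{ABGS} give a new top-down analysis of the recursion and add a pruning step. Hoppenworth, Li, Mahabadi, and Tarnawski~\cite{HLMT} change its late levels. We know of no earlier proof that avoids the machinery described next.

\subsubsection*{Key challenge for a short proof}

A path that enters the set of all descendants of a pivot stays there. A path that enters a ball of bounded radius can leave and return many times. CFR handle this by copying the \emph{fringe} vertices near the boundary of each ball into an extra subproblem. Each pivot then needs its own radius, chosen in two stages to keep its fringe small. The path must be divided between core and fringe subproblems, and the knock-out argument must cope with unequal radii. A second argument, with a case analysis over strongly connected components, bounds the sizes of balls with high probability.

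\subsubsection*{Our algorithm for hopsets}

We let the path be cut. All pivots of a level share one random radius, and every edge that crosses one of their balls is deleted. The state of the algorithm is then just a shrinking subgraph of the input. Cutting at a random radius is a standard device in low-diameter decompositions~\cite{Bartal,CKR}, and such decompositions are also the tool behind~\cite{HJS}. Here the cut is made by the pivots themselves.

\subsubsection*{Key ideas of the analysis}

Because the radius is shared, of any two vertices that lead to a piece by short paths, one knocks out the other. This is Fineman's pairwise argument, and it now holds without exceptions. Counting degrees in the resulting tournament shows that sampling at rate $p$ leaves $O(1/p)$ vertices near an unbridged piece in expectation. For a one-vertex piece, this bounds the work. For longer pieces, it bounds the hops: if the rate grows by $k^2$ per level, then only $O(k^2)$ pivots of the next level are near the piece. The number of pieces thus grows by $O(k^2)$ every \emph{two} levels, which gives the square root.

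It remains to pay for repeated crossings. Every second crossing of a ball goes in the direction of increasing distance, and we call it a \emph{reversal}. An edge is a reversal with probability at most its weight divided by the distance scale of the level. Reversals therefore add a term to the recurrence for the number of pieces without changing its rate of growth. This calculation replaces the fringe subproblems.

\section{Preliminaries}

The input $G=(V,E)$ is a directed graph with $n\ge4$ vertices, $m$ edges, and no isolated vertex. Each weight $w(e)$ is $0$ or lies in $[1,W]$, and $0<\epsilon\le1$. Logarithms are base $2$, $\tilde O$ hides powers of $\log n$, and high probability means $1-n^{-c}$ for any chosen constant $c$. Arithmetic on weights and drawing a uniform random number have unit cost. We assume that $1/\epsilon$ and $\log W$ are at most $n^2$, since otherwise the claimed bounds allow us to output all distances by repeated squaring.

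\paragraph{Paths.} A single vertex counts as a path of weight zero. The subpath of $P$ from $u$ to $v$ is $P[u,v]$. An edge $(u,v)$ \defn{enters} a set $B$ if $u\notin B$ and $v\in B$, and it \defn{leaves} $B$ if $u\in B$ and $v\notin B$. In either case it \defn{crosses} $B$.

\paragraph{Hopsets.} A \defn{shortcut} is an edge $(u,v)$ of weight at least $\dist_G(u,v)$. Adding shortcuts changes no distance. Write $\dist^{(\beta)}$ for the least weight of a path with at most $\beta$ hops. A set $H$ of shortcuts is a \defn{$(\beta,\epsilon)$-hopset} if $\dist^{(\beta)}_{G\cup H}(u,v)\le(1+\epsilon)\dist_G(u,v)$ for all $u,v$.

\paragraph{Searches.} The \defn{out-ball} of radius $\rho$ around $x$ is $\{v:\dist(x,v)\le\rho\}$, and the \defn{in-ball} is $\{v:\dist(v,x)\le\rho\}$. A \defn{search} computes such a ball, its distances, and the edges crossing it. Using Dijkstra's algorithm, it \defn{visits} each vertex of the ball once and inspects the incident edges, spending $O(\log n)$ time per visit and per inspection.

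\section{Algorithm}

This section describes \textsc{Shortcut}$(G,\Delta,\epsilon)$, shown in Algorithm~\ref{alg:shortcut}. It handles paths of weight less than $\Delta$, with additive error $\epsilon\Delta$, and it accepts any nonnegative weights.

\paragraph{Parameters.} Set
\[
k=\lceil\log n\rceil,\qquad \lambda=4k,\qquad h=\left\lceil\tfrac12\log_k n\right\rceil,\qquad \beta=12(h+1)\lambda^{h+2}.
\]
Since $\lambda^h\le\lambda n^{1/2+1/\log k}$, we have $\beta=n^{1/2+O(1/\log\log n)}$. Let $L$ be the least integer with $\lambda^L\ge 28(h+1)\lambda^2/\epsilon$. The \defn{levels} are $r=0,\dots,L+h$. Level $r$ has a distance scale $D_r$, a size scale $N_r$, and a sampling rate $p_r$, given by
\[
D_r=\frac{\Delta}{\lambda^r},\qquad N_r=\frac{n}{k^{2(r-L)}},\qquad
p_r=\begin{cases}0&\text{if } r<L,\\ 1/N_r&\text{if } L\le r<L+h,\\ 1&\text{if } r=L+h.\end{cases}
\]
By the choice of $h$, we have $p_r\le\min\{1,1/N_r\}$ at every level.

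\paragraph{Pivots.} Level $r$ samples a set $S_r$ of pivots from the current graph $G_r$. Each pivot adds shortcuts using the larger graph and the larger distance scale from $L$ levels earlier. It also contributes two \defn{level-$r$ balls}, which determine $G_{r+1}$. The first $L$ levels have no pivots, so $G_0=\dots=G_L=G$. We record the level at which each vertex and edge is deleted, so all earlier graphs remain available.

\begin{algorithm}[ht]
\caption{Shortcuts for one distance scale.}
\label{alg:shortcut}
\begin{algorithmic}[1]
\Function{Shortcut}{$G,\Delta,\epsilon$}
\State $G_0\gets G$, $H\gets\emptyset$
\For{$r=0,\dots,L+h$}
  \State choose $\rho_r$ uniformly from $[2D_r,3D_r]$
  \State put each vertex of $G_r$ in $S_r$ independently with probability $p_r$
  \ForAll{$x\in S_r$}
    \State compute both balls of radius $3D_{r-L}$ around $x$ in $G_{r-L}$
    \State add $(x,v)$ to $H$ for each $v$ in that out-ball, with weight $\dist_{G_{r-L}}(x,v)$
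    \State add $(v,x)$ to $H$ for each $v$ in that in-ball, with weight $\dist_{G_{r-L}}(v,x)$
    \State $B^+(x),B^-(x)\gets$ the out-ball and in-ball of radius $\rho_r$ around $x$ in $G_r$
  \EndFor
  \State $G_{r+1}\gets G_r$
  \ForAll{$x\in S_r$}
    \State delete from $G_{r+1}$ all edges that cross $B^+(x)$ or $B^-(x)$
    \State delete from $G_{r+1}$ all vertices of $B^+(x)\cap B^-(x)$
  \EndFor
\EndFor
\State \Return $H$
\EndFunction
\end{algorithmic}
\end{algorithm}

\section{Analysis}

This section establishes the guarantee for one distance scale.

\begin{theorem}\label{thm:scale}
Given a directed graph $G$ with nonnegative weights and a number $\Delta>0$, a randomized algorithm computes a set $H$ of $O(n\log^{11}n/\epsilon^2)$ shortcuts in $O(m\log^{12}n/\epsilon^2)$ time with the following property. For each fixed path $P$ with $w(P)<\Delta$, with probability at least $1/2$, the graph $G\cup H$ has a path with the same endpoints, at most $\beta$ hops, and weight at most $w(P)+\epsilon\Delta$.
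\end{theorem}

Section~\ref{sec:time} proves the knock-out lemma and bounds the cost. Section~\ref{sec:hops} counts the pieces of $P$, and Section~\ref{sec:approx} replaces pieces by shortcuts.

For a vertex or path $Q$, let $R^+_r(Q)$ and $R^-_r(Q)$ be the unions of the out-balls and in-balls, respectively, of radius $3D_r$ in $G_r$ around the vertices of $Q$ that belong to $G_r$. A path in $G_r$ is \defn{bridged} at level $r$ if it meets both $B^+(x)$ and $B^-(x)$ for some $x\in S_r$. A path that is not bridged loses no vertex at level $r$. We repeatedly use the fact that no edge of $G_{r+1}$ crosses a level-$r$ ball.

\subsection{Running Time and Hopset Size}\label{sec:time}

We begin by showing that few vertices remain near a short path unless it is bridged.

\begin{lemma}\label{lem:knock}
Let $r<L+h$. Fix $\rho_r$ and the random choices of all earlier levels, and let $Q$ be a path in $G_r$ with $w(Q)\le D_r$. For each sign, let $Y^\pm(Q)=0$ if $Q$ is bridged at level $r$, and let $Y^\pm(Q)=|R^\pm_{r+1}(Q)|$ otherwise. Then $\E[Y^\pm(Q)]\le2N_r$. This remains true conditioned on any one vertex being in $S_r$.
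\end{lemma}

\begin{proof}
If $r<L$, then $Y^\pm(Q)\le n\le N_r$, so assume $r\ge L$. Reversing all edges exchanges the two signs, so it suffices to treat $Y^-$.

Let $A$ be the set of vertices that reach $Q$ within distance $D_r$ in $G_r$. Say that $a\in A$ \emph{survives} if $Q$ is not bridged and $a$ still reaches $Q$ within distance $D_r$ in $G_{r+1}$. Since $3D_{r+1}\le D_r$, the number of survivors is at least $Y^-(Q)$. Say that $x$ \emph{knocks out} $a$ if $a$ fails to survive for every choice of $S_r$ that contains $x$. Pivots are deleted, so each vertex knocks out itself.

We claim that of any two distinct vertices $a,b\in A$, one knocks out the other. Let $f(a)$ be the first vertex of $Q$ that $a$ reaches within distance $D_r$ in $G_r$, and name the two vertices so that $f(a)$ comes no later than $f(b)$.
\begin{itemize}
\item Suppose $\dist_{G_r}(a,b)>\rho_r$, and let $a$ be a pivot. Since $\rho_r\ge D_r+w(Q)$, the ball $B^+(a)$ contains all of $Q$ from $f(a)$ on, but it does not contain $b$. A path of weight at most $D_r$ from $b$ to $Q$ ends at or after $f(b)$, so it enters $B^+(a)$ and is not a path in $G_{r+1}$. Thus $a$ knocks out $b$.
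\item Suppose $\dist_{G_r}(a,b)\le\rho_r$, and let $b$ be a pivot. Then $a\in B^-(b)$. If $a$ reaches $Q$ in $G_{r+1}$, it does so inside $B^-(b)$, so $B^-(b)$ meets $Q$. The ball $B^+(b)$ also meets $Q$ because $b\in A$, so $Q$ is bridged. Thus $b$ knocks out $a$.
\end{itemize}

List $A$ as $a_1,a_2,\dots$ in nondecreasing order of the number of vertices that knock them out. At least $i+\binom i2$ knock-out relations hold among $a_1,\dots,a_i$. Hence one of these vertices, and therefore $a_i$, is knocked out by more than $i/2$ vertices. For $a_i$ to survive, none of them can be a pivot. This has probability at most $(1-p_r)^{i/2}$, and conditioning on some vertex being a pivot does not increase it. So
\[
\E[Y^-(Q)]\le\sum_{i\ge1}e^{-p_ri/2}=\frac1{e^{p_r/2}-1}\le\frac2{p_r}=2N_r.\qedhere
\]
\end{proof}

Taking $Q$ to be one vertex bounds the sizes of balls, and hence the cost of the searches.

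\begin{corollary}\label{cor:balls}
For every $v\in V$ and every level $r$, we have $\E|R^\pm_r(v)|\le2k^2N_r$. The expected number of searches that visit $v$ is at most $\tau=8(h+1)k^{2L+2}=O(\log^{11}n/\epsilon^2)$.
\end{corollary}

\begin{proof}
The first bound is trivial for $r=0$. For $r\ge1$, if $v$ is missing from $G_{r-1}$ or is bridged at level $r-1$, then $R^\pm_r(v)$ is empty. So Lemma~\ref{lem:knock} gives $\E|R^\pm_r(v)|\le2N_{r-1}=2k^2N_r$.

A pivot of level $r$ searches in $G_j$ for $j\in\{r-L,r\}$. Its forward search visits $v$ only if the pivot lies in $R^-_j(v)$, and its backward search only if it lies in $R^+_j(v)$. These sets are determined before $S_r$ is sampled. The expected number of visits to $v$ at level $r$ is therefore at most $4k^2(N_{r-L}+N_r)/N_r\le8k^{2L+2}$, and only $h+1$ levels have pivots. Finally, $k^L\le\lambda^L<28(h+1)\lambda^3/\epsilon=O(\log^4n/\epsilon)$.
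\end{proof}

\subsection{Hopbound}\label{sec:hops}

Fix a path $P$ with first vertex $s$ and $w(P)<\Delta$. We may assume that $P$ is simple. Group its vertices $v$ by the value of $\lfloor w(P[s,v])/D_r\rfloor$. This divides $P$ into at most $\lambda^r$ subpaths of weight less than $D_r$, called \defn{$r$-blocks}. Since $\lambda$ is an integer, each $(r+1)$-block lies in an $r$-block. An \defn{$r$-piece} is a maximal subpath of an $r$-block that is a path in $G_r$.

The pieces define a tree whose root is the $0$-piece $P$. An $r$-piece in the tree is a leaf if it is bridged at level $r$. Otherwise its children are the $(r+1)$-pieces inside it, and they partition its vertices. Let $\cQ_r$ be the set of nodes of depth $r$, which is determined by the levels before $r$. Nothing is bridged before level $L$, and everything is bridged at level $L+h$, where all vertices are pivots. So the leaves partition the vertices of $P$ and have depths between $L$ and $L+h$.

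A \defn{level-$r$ reversal} is a pair $(e,B)$, where $e$ is an edge of $G_r$ and $B$ is a level-$r$ out-ball that $e$ leaves or a level-$r$ in-ball that $e$ enters. Let $b_r(Q)$ count the level-$r$ reversals whose edge lies on $Q$. A path alternates between entering and leaving a ball, so:
\begin{equation}\label{eq:alternate}
\text{a path in $G_r$ with $t$ reversals of a level-$r$ ball crosses that ball at most $2t+1$ times.}
\end{equation}
We first show that reversals are rare.

\begin{lemma}\label{lem:reversals}
For every level $r$, we have $\E[b_r(P)]\le4k^2\lambda^r$.
\end{lemma}

\begin{proof}
Fix $G_r$ and an edge $e=(u,v)$ of $P$ that lies in $G_r$. For $e$ to leave $B^+(x)$, we need
\[
\dist_{G_r}(x,u)\le\rho_r<\dist_{G_r}(x,v)\le\dist_{G_r}(x,u)+w(e).
\]
This requires $x\in R^-_r(u)$, and it has probability at most $w(e)/D_r$ over the choice of $\rho_r$. Symmetrically, entering $B^-(x)$ requires $x\in R^+_r(v)$ and has probability at most $w(e)/D_r$. The expected number of reversals on $e$ is thus at most $p_r(|R^-_r(u)|+|R^+_r(v)|)\,w(e)/D_r$. By Corollary~\ref{cor:balls}, averaging over $G_r$ gives at most $4k^2w(e)/D_r$. Sum over $e$ and use $w(P)/D_r<\lambda^r$.
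\end{proof}

Now we can count the pieces, two levels at a time.

\begin{lemma}\label{lem:pieces}
For $0\le r\le h$, we have $\E|\cQ_r|\le\lambda^{r+2}$.
\end{lemma}

\begin{proof}
We have $|\cQ_0|=1$, and $|\cQ_1|\le\lambda$ because $G_1=G$. For the inductive step, let $r+2\le h$. Let $X$ be the number of edges that lie on members of $\cQ_{r+1}$ and cross a level-$(r+1)$ ball. An unbridged piece is split only at such edges and between blocks, so
\begin{equation}\label{eq:split}
|\cQ_{r+2}|\le|\cQ_{r+1}|+\lambda^{r+2}+X.
\end{equation}

To bound $X$, consider an unbridged piece $Q\in\cQ_r$. Its maximal subpaths in $G_{r+1}$ are its \emph{segments}, and every child of $Q$ lies in a segment. We claim that a level-$(r+1)$ ball $B$ meets at most $1+b_r(Q)$ segments. The vertices of $B$ are joined to its center by paths in $G_{r+1}$, so $B$ lies entirely inside or entirely outside each level-$r$ ball. Suppose that $u,v\in B$ lie in different segments, with $u$ first. Then $Q[u,v]$ crosses some level-$r$ ball, and it starts and ends on the same side of that ball. It therefore crosses twice, and by~\eqref{eq:alternate} it contains a level-$r$ reversal. Choosing one vertex of $B$ from each segment that $B$ meets, and applying this to consecutive choices, proves the claim.

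Let $M(Q)$ be the number of level-$(r+1)$ balls that meet $Q$, or $0$ if $Q$ is bridged at level $r$. Applying~\eqref{eq:alternate} at level $r+1$ to each ball and each segment that it meets gives
\begin{equation}\label{eq:cuts}
X\le2b_{r+1}(P)+\sum_{Q\in\cQ_r}(1+b_r(Q))\,M(Q).
\end{equation}

Given all levels up to $r$, the expectation of $M(Q)$ is at most $Y(Q)/N_{r+1}$, where $Y=Y^++Y^-$ is as in Lemma~\ref{lem:knock}. Now condition only on $\rho_r$ and the levels before $r$. Then $\cQ_r$ is fixed, and $b_r(Q)=\sum_{x\in S_r}c_x$ for fixed numbers $c_x\ge0$. Lemma~\ref{lem:knock} gives
\[
\E[(1+b_r(Q))\,Y(Q)]=\E[Y(Q)]+\sum_x p_r\,c_x\,\E[Y(Q)\mid x\in S_r]\le4N_r\,(1+\E[b_r(Q)]),
\]
where the sum is omitted if $p_r=0$. The pieces in $\cQ_r$ are disjoint, and $N_r/N_{r+1}=k^2$. Removing the conditioning, \eqref{eq:cuts} and Lemma~\ref{lem:reversals} yield
\[
\E[X]\le2\,\E[b_{r+1}(P)]+4k^2\big(\E|\cQ_r|+\E[b_r(P)]\big)\le8k^2\lambda^{r+1}+4k^2\,\E|\cQ_r|+16k^4\lambda^r.
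\]
Substitute this into~\eqref{eq:split}. Using $k=\lambda/4$, $\lambda\ge4$, and the inductive hypothesis,
\[
\E|\cQ_{r+2}|\le\lambda^{r+4}\left(\frac1\lambda+\frac1{\lambda^2}+\frac1{2\lambda}+\frac14+\frac1{16}\right)\le\lambda^{r+4}.\qedhere
\]
\end{proof}

\subsection{Approximation}\label{sec:approx}

The detour through a bridge can be as long as the piece that it bridges. As in CFR, we make the detour negligible by using it to skip the much larger piece $L$ levels higher. Let $\Phi=\sum_{j=0}^h|\cQ_j|/\lambda^j$.

\begin{lemma}\label{lem:replace}
The graph $G\cup H$ has a path with the same endpoints as $P$, at most $3\lambda^h\Phi$ hops, and weight at most $w(P)+7\Phi\Delta/\lambda^L$.
\end{lemma}

\begin{proof}
For each leaf of the tree, mark its ancestor $L$ levels higher. Keep the marked nodes that have no marked proper ancestor. They partition the vertices of $P$ and have depth at most $h$.

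Let $Q$ be a kept node of depth $j$, running from $y$ to $z$. It contains a leaf $Q'$ of depth $r=j+L$, so there are a pivot $x\in S_r$ and vertices $u,v$ of $Q'$ with $u\in B^-(x)$ and $v\in B^+(x)$. Both $Q$ and $G_r$ are contained in $G_j$. Hence
\[
\dist_{G_j}(y,x)\le w(Q[y,u])+3D_r,\qquad \dist_{G_j}(x,z)\le3D_r+w(Q[v,z]).
\]
Both bounds are at most $3D_j$, so $H$ contains $(y,x)$ and $(x,z)$ with these distances as weights. The subpaths $Q[y,u]$ and $Q[v,z]$ overlap only inside $Q'$, and $w(Q')\le D_r$. The two shortcuts therefore weigh at most $w(Q)+7D_r$ in total.

Replace each kept node by its two shortcuts, retaining the edge of $P$ between consecutive kept nodes. The result has at most $3\sum_{j\le h}|\cQ_j|\le3\lambda^h\Phi$ hops. Its extra weight is at most $\sum_{j\le h}7|\cQ_j|D_{j+L}=7\Phi\Delta/\lambda^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
By Lemma~\ref{lem:pieces} and Markov's inequality, $\Phi\le4(h+1)\lambda^2$ with probability at least $3/4$. In that event, by the definitions of $\beta$ and $L$, the path of Lemma~\ref{lem:replace} has at most $\beta$ hops and weight at most $w(P)+\epsilon\Delta$.

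To make the cost bounds unconditional, stop and return $\emptyset$ if the searches are about to exceed $8\tau n$ visits or $16\tau m$ edge inspections. By Corollary~\ref{cor:balls}, the expected totals are at most $\tau n$ and $2\tau m$, so we stop with probability at most $1/4$. Each visit adds at most one edge to $H$. Sampling and deletion take $O(m)$ further time in each of the $O(\log n)$ levels. The size and time bounds follow. Every edge of $H$ is a shortcut because its weight is a distance in a subgraph of $G$.
\end{proof}

\section{Weighted Graphs}\label{sec:weighted}

This section combines the distance scales to obtain the sequential hopset. Unweighted graphs are the case $W=1$.

\begin{theorem}\label{thm:seq}
A randomized sequential algorithm computes, with high probability, a $(\beta,\epsilon)$-hopset of size $\tilde O(n\log(nW)/\epsilon^2)$ in time $\tilde O(m\log(nW)/\epsilon^2)$, where $\beta=n^{1/2+O(1/\log\log n)}$.
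\end{theorem}

A \defn{scale} is a power of two in $[1,4nW]$. Call a number \defn{normal} if it is $0$ or at least $1$. Every normal $d\le2nW$ has a scale $\Delta$ with $d<\Delta\le\max\{1,2d\}$, which we call the scale of $d$. For this scale and any $0\le\eta<1$,
\begin{equation}\label{eq:scale}
\text{if $d'$ is normal and $d'\le d+\eta\Delta$, then $d'\le(1+2\eta)d$.}
\end{equation}
Indeed, if $d\ge1$ then $\Delta\le2d$, and if $d=0$ then $d'<1$ forces $d'=0$.

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
For each scale $\Delta$, run the algorithm of Theorem~\ref{thm:scale} independently $\Theta(\log n)$ times with error parameter $\epsilon/2$. Return the union of the outputs. Every output weight is the weight of a path in $G$ and hence is normal.

Fix a shortest path for each reachable pair, and let $d$ be its weight. With high probability, for every pair, some run at the scale of $d$ supplies a path with at most $\beta$ hops and weight at most $d+\epsilon\Delta/2$. By~\eqref{eq:scale}, this weight is at most $(1+\epsilon)d$. There are $O(\log n\log(nW))$ runs, which gives the size and time bounds.
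\end{proof}

\section{Parallel Algorithm}\label{sec:parallel}

A search has low span when its radius is small and the weights are positive integers. The rounding of Klein and Subramanian~\cite{KS} arranges this for paths with few hops. Following CFR, we handle paths with many hops by repeatedly replacing $2\beta$ hops with $\beta$.

\subsection{Algorithm Description}

Let $T=\lceil\log n\rceil$ and $\delta=\epsilon/(12T)$. The algorithm runs $T$ phases. In each phase it does the following to the current graph, for all scales $\Delta$ in parallel.
\begin{enumerate}
\item Set $\mu=\delta\Delta/(2\beta)$ and $\hat\Delta=4\beta/\delta$. Form $\hat G$ by giving each edge the weight $\hat w(e)=\lfloor w(e)/\mu\rfloor+1$.
\item Run $\Theta(\log n)$ independent copies of the algorithm of Theorem~\ref{thm:scale} on $(\hat G,\hat\Delta,\delta)$.
\item Multiply the output weights by $\mu$, and replace any result below $1$ by $0$.
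\end{enumerate}
At the end of the phase, the new edges are added to the current graph, keeping the lightest of any parallel edges. The output $H$ consists of the edges added in all phases.

Since $w(e)<\mu\hat w(e)\le w(e)+\mu$, every path $P$ with at most $2\beta$ hops and $w(P)<\Delta$ satisfies
\begin{equation}\label{eq:round}
\mu\hat w(P)\le w(P)+\delta\Delta<2\Delta=\mu\hat\Delta.
\end{equation}
The new edges are always shortcuts, because rounding only increases weights and a distance below $1$ in $G$ is $0$. All weights remain normal.

\subsection{Parallel Hopbound and Hopset Size}

\begin{lemma}\label{lem:phases}
With high probability, $H$ is a $(\beta,\epsilon)$-hopset. Its size is $O(n\log^{15}n\log(nW)/\epsilon^2)$.
\end{lemma}

\begin{proof}
Condition on the graph at the start of a phase. For each pair of vertices whose $2\beta$-hop distance $d$ is at most $2nW$, fix a path $P$ attaining it, and let $\Delta$ be the scale of $d$. By~\eqref{eq:round}, Theorem~\ref{thm:scale} applies to $P$ in $\hat G$. So with high probability, for every such pair, the phase creates a path with at most $\beta$ hops and weight at most
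\[
\mu\big(\hat w(P)+\delta\hat\Delta\big)\le d+3\delta\Delta.
\]
By~\eqref{eq:scale}, this weight is at most $(1+6\delta)d$. Assume that all $T$ phases succeed in this sense, and note that $(1+6\delta)^T\le e^{\epsilon/2}\le1+\epsilon\le2$.

We claim that after $i$ phases, every simple path $P$ of $G$ with at most $2^i$ hops has a replacement with the same endpoints, at most $\beta$ hops, and weight at most $(1+6\delta)^iw(P)$. This is trivial for $i=0$. For the inductive step, split $P$ into two halves and concatenate their replacements. The result has at most $2\beta$ hops and weight at most $2nW$, so the next phase reduces it to $\beta$ hops at the cost of a factor $1+6\delta$. Taking $i=T$ covers all shortest paths.

In total there are $O(\log^2n\log(nW))$ runs, and each returns $O(n\log^{11}n/\delta^2)$ edges.
\end{proof}

\subsection{Work and Span}

We use parallel sorting and balanced search trees. On polynomially many keys, a batch of $q$ lookups, insertions, or deletions takes $O(q\log n)$ work and polylogarithmic span~\cite{Cole,PVW}.

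\paragraph{Searches.} Run all searches of one level together, storing their tentative distances in search trees. A round settles every (search, vertex) pair whose tentative distance is the current minimum, and then inspects the incident edges. The weights of $\hat G$ are positive integers and all radii are at most $3\hat\Delta$, so there are at most $3\hat\Delta+1$ rounds. The work is still $O(\log n)$ per visit and per inspection. Summing degrees before each round enforces the stopping rule from the proof of Theorem~\ref{thm:scale}. Sampling and deletion are independent across vertices and edges. One run therefore has work equal to the sequential bound and span $\tilde O(\hat\Delta)=\tilde O(\beta/\epsilon)$.

\begin{theorem}\label{thm:par}
A randomized parallel algorithm computes, with high probability, a $(\beta,\epsilon)$-hopset of size $O(n\log^{15}n\log(nW)/\epsilon^2)$, where $\beta=n^{1/2+O(1/\log\log n)}$. Its work is
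\[
O\big(m\log^{16}n\log(nW)/\epsilon^2+n\log^{31}n\log^2(nW)/\epsilon^4\big),
\]
and its span is $n^{1/2+O(1/\log\log n)}/\epsilon$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:phases} gives correctness and size. Each of the $O(\log^2n\log(nW))$ runs is on a graph with at most $m+|H|$ edges, so it has work $O((m+|H|)\log^{12}n/\delta^2)$. The runs of a phase proceed in parallel, and there are $T$ phases, so the span is $\tilde O(\beta/\epsilon)$.
\end{proof}

\begin{theorem}\label{thm:sssp}
Given a directed graph with nonnegative weights and a source $s$, a randomized parallel algorithm computes, with high probability, estimates $d_v$ such that $\dist_G(s,v)\le d_v\le(1+\epsilon)\dist_G(s,v)$ for all $v$. It has work $\tilde O(m\log(nW)/\epsilon^2+n\log^2(nW)/\epsilon^4)$ and span $n^{1/2+O(1/\log\log n)}/\epsilon$.
\end{theorem}

\begin{proof}
Compute a $(\beta,\epsilon/3)$-hopset $H$ by Theorem~\ref{thm:par}. For all scales in parallel, round $G\cup H$ as in step~1 with $\delta=\epsilon/6$, search from $s$ to radius $\hat\Delta$, and multiply the distances found by $\mu$. Let $d_v$ be the least value obtained for $v$, or $\infty$ if there is none, and replace values below $1$ by $0$.

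No estimate is below the true distance. For reachable $v$, apply~\eqref{eq:round} and~\eqref{eq:scale} to a lightest path from $s$ to $v$ in $G\cup H$ with at most $\beta$ hops. This gives $d_v\le(1+\epsilon/3)^2\dist_G(s,v)\le(1+\epsilon)\dist_G(s,v)$. The searches add $\tilde O((m+|H|)\log(nW))$ work and $\tilde O(\beta/\epsilon)$ span.
\end{proof}

\end{document}
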